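\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}

\title{Tight FPT Approximation for Fair Minimum-Load Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Minimum-Load $k$-Clustering (MLkC), one opens $k$ centers in a metric space and assigns every input point to one of them. The load of a center is its total distance to its points, and the largest load is to be minimized. In the fair version (FMLkC), the points come in $\ell$ groups, and the share of each group in each cluster must lie in a prescribed interval.

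Bandyapadhyay, Fomin, Golovach, Purohit and Simonov [IPEC 2022] gave a randomized $(3+\eps)$-approximation for FMLkC in time $f(k,\ell,\eps)\cdot n^{O(1)}$. To our knowledge, this has remained the best ratio in such time, even for MLkC.

We give a deterministic $(1+2/e)$-approximation for FMLkC in time $f(k,\ell)\cdot n^{O(1)}$, with no violation of fairness. Under Gap-ETH the ratio $1+2/e<1.736$ is optimal, already for MLkC. The parameter $\ell$ is also necessary: with $k$ as the only parameter, every constant ratio below $2$ is \textsf{W[1]}-hard. Our method further lowers the FPT approximation ratios of fair $k$-median and capacitated $k$-median from $3+\eps$ to the optimal $1+2/e$.
\end{abstract}

\section{Introduction}

A center-based clustering splits a data set into parts and gives each part a center that serves it. The familiar $k$-median objective adds up all service costs. If each center has to pay for its own cluster, as a depot pays for its deliveries, it is more natural to keep the largest bill small. This is the \emph{Minimum-Load $k$-Clustering} (MLkC) problem. Its input is a set $P$ of points and a set $F$ of possible centers in a metric space. One chooses at most $k$ centers and assigns the points to them. A center $c$ that receives the set $O$ has \emph{load} $\sum_{p\in O}d(p,c)$, and the cost of the solution is the maximum load.

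MLkC differs from $k$-median in that a point need not go to its nearest center, and the problem stays \textsf{NP}-hard when the centers are given~\cite{Ahmadian}. In polynomial time, the best known ratio is the $O(k)$ inherited from $k$-median~\cite{Ahmadian,Herold1,Herold2}. This makes it reasonable to allow \emph{fixed-parameter tractable} (FPT) running times, of the form $f(k)\cdot n^{O(1)}$.

Fairness constraints were brought into clustering by Chierichetti et al.~\cite{Chierichetti}. We use the model of Bercea et al.~\cite{Bercea} and Bera et al.~\cite{Bera}. There $P$ is partitioned into groups $P_1,\dots,P_\ell$, and group $g$ must make up a fraction between $\beta_g$ and $\alpha_g$ of every cluster. Bandyapadhyay, Fomin, Golovach, Purohit and Simonov~\cite{BFGPS} combined this model with the minimum-load objective and called the result $(\alpha,\beta)$-Fair Minimum-Load $k$-Clustering (FMLkC). They gave two randomized algorithms: a $(3+\eps)$-approximation for general metrics in time $2^{\tO(k\ell^2/\eps)}n^{O(1)}$, and a $(1+\eps)$-approximation for $\mathbb{R}^d$ in time $2^{\tO(k\ell^2/\eps^{O(1)})}n^{O(1)}d$. We know of no later improvement of either. For unconstrained $k$-median, the best ratio in FPT time is $1+2/e$~\cite{CGKLL}. We show that load balancing and fairness do not raise this threshold.

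\subsection{Our Results and Techniques}

Throughout the paper, $\tO(\cdot)$ hides factors polylogarithmic in $k$, $\ell$ and $1/\eps$, and
\[
\lambda_k=1+2(1-1/k)^k<1+2/e .
\]

\begin{theorem}[\textbf{Informal}]\label{thm:informal}
In general metrics, FMLkC has a deterministic $(\lambda_k+\eps)$-approximation with running time $2^{\tO(k^4\ell/\eps^2)}n^{O(1)}$. In particular, it has a $(1+2/e)$-approximation that is FPT in $k$ and $\ell$. In $\mathbb{R}^d$, it has a randomized $(1+\eps)$-approximation with running time $2^{\tO(k\ell/\eps^{O(1)})}n^{O(1)}d$.
\end{theorem}

The metric result is the main one, and it is tight in two respects. Under Gap-ETH, no constant ratio below $1+2/e$ is achievable in time $f(k)\cdot n^{o(k)}$, even for $\ell=1$ (Theorem~\ref{thm:ratio}). Unless $\mathsf{FPT}=\mathsf{W[1]}$, no constant ratio below $2$ is achievable in time $f(k)\cdot n^{O(1)}$ when $\ell$ is unbounded (Theorem~\ref{thm:ell}). We do not claim that the running time is optimal. Compared with~\cite{BFGPS}, our exponent is smaller in $\ell$ but larger in $k$ and $1/\eps$. The Euclidean result replaces $\ell^2$ by $\ell$, and needs only a small change to the assignment algorithm of~\cite{BFGPS}.

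The same method gives FPT $(1+2/e)$-approximations for fair $k$-median and for $k$-median with hard, non-uniform capacities (Corollary~\ref{cor:median}). The best earlier FPT ratios that we know of are $3+\eps$, due to Bandyapadhyay, Fomin and Simonov~\cite{BFS} and to Cohen-Addad and Li~\cite{CL}, respectively.

The factor $3$ in~\cite{BFGPS} comes from the list of candidate centers of Goyal, Jaiswal and Kumar~\cite{GJK}, whose analysis keeps the optimal clusters and replaces only their centers. We let the clusters exchange points as well, while preserving the number of points of each group in each cluster. The overall plan is that of Cohen-Addad et al.~\cite{CGKLL} for $k$-median: start from a fallback that costs three times the optimum, and recover a $1-1/e$ fraction of the difference. Our fallback routes each point through the nearest of a few \emph{anchors}, as in the work of Adamczyk et al.~\cite{Adamczyk}. Points of one group at about the same distance from the same anchor are then interchangeable, as in Chen's ring decomposition~\cite{Chen}. The exchanges therefore only have to respect a small number of quotas.

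The main difficulty is that \emph{every} cluster must recover a $1-1/e$ fraction of its own saving. A guarantee in total or in expectation does not bound the maximum load. There is no concentration to rely on, because one center can change the load of another by a constant factor. The usual method for several submodular objectives enumerates the influential elements~\cite{CVZ}, and here these may be all $k$ centers.

Our main technical contribution, Lemma~\ref{lem:select}, overcomes this. It maintains a fractional hypothesis about the optimal clustering. It rounds the hypothesis one center at a time, using conditional expectations and the fair contention resolution rule of Feige and Vondr\'ak~\cite{FV}. The rounding succeeds whenever the optimum satisfies $O(k^2)$ explicit linear inequalities. Otherwise we guess a violated inequality and use it to move the hypothesis closer to the optimum. The number of moves is bounded independently of $n$ by the potential argument familiar from the perceptron algorithm and from weak regularity lemmas~\cite{FK,TTV}.

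\subsection{Related Work}

Even et al.~\cite{Even} and Arkin et al.~\cite{Arkin} gave bicriteria algorithms for MLkC with $F=P$, which open more than $k$ centers. Ahmadian et al.~\cite{Ahmadian} gave a PTAS on the line and a quasi-PTAS on trees. Herold, Kipouridis and Spoerhase~\cite{Herold1,Herold2} placed MLkC in a family of cluster-aware norm objectives, and noted that an $o(k)$-approximation in polynomial time is unknown.

For capacitated $k$-median, the best polynomial-time ratio without violations is $O(\log k)$; see~\cite{DaiLi} for a recent account. In FPT time, the ratio $7+\eps$ of~\cite{Adamczyk} was improved to $3+\eps$ in~\cite{CL}, and Dai, Li and Peng~\cite{DLP} extended the ratio $3+\eps$ to general norms. For fair $k$-median, Dai, Makarychev and Vakilian~\cite{DMV} gave an $O(\log k)$-approximation in time $n^{O(\ell)}$. Vakilian~\cite{Vakilian} obtained that ratio in polynomial time for the related pairwise model. For unconstrained $k$-median, a recent preprint~\cite{OpenAI} claims the ratio $1+2/e+\eps$ in polynomial time. We do not use that result.

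\paragraph{Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:assign} treats the assignment of points to given centers, and Section~\ref{sec:select} treats the choice of the centers. Section~\ref{sec:algo} combines the two, and Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$ and $\cost_c(O)=\sum_{p\in O}d(p,c)$, and $\one_S$ is the indicator vector of $S$. Parts of a partition may be empty. In the metric version, $P$ and $F$ are finite, $n=|P\cup F|$, and we may assume $k\le|F|$. In the Euclidean version, $P\subseteq F=\mathbb{R}^d$ and $n=|P|$. Input numbers are rational, and polynomial factors in their encoding length are absorbed in $n^{O(1)}$. We always take $1/\eps$ to be a positive integer.

\begin{definition}
An instance of FMLkC consists of $P$, $F$, $k$, a partition $P_1,\dots,P_\ell$ of $P$, and vectors $\alpha,\beta\in[0,1]^\ell$. A set $O\subseteq P$ is \emph{fair} if
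\[
\beta_g|O|\le|O\cap P_g|\le\alpha_g|O|\qquad\text{for all }g\in[\ell].
\]
A solution consists of distinct centers $c_1,\dots,c_k\in F$ and a partition of $P$ into fair sets $O_1,\dots,O_k$. Its cost, to be minimized, is $\max_i\cost_{c_i}(O_i)$.
\end{definition}

The empty set is fair, so solutions with fewer than $k$ centers are included. Disjoint unions of fair sets are fair, so an instance has a solution exactly when $P$ is fair. We assume that this has been checked, and denote the optimal cost by $\OPT$. MLkC is the case $\ell=1$, $\alpha_1=1$. \emph{Fair $k$-median} has the same solutions as FMLkC and the cost $\sum_i\cost_{c_i}(O_i)$. \emph{Capacitated $k$-median} has this cost too, but instead of fairness it requires $|O_i|\le u(c_i)$ for given capacities $u$.

For all these problems we may assume that a budget is given.

\begin{observation}\label{obs:budget}
Let $F$ be finite and $\lambda\le3$. Suppose that an algorithm takes a number $B>0$, outputs only feasible solutions, and outputs one of cost at most $\lambda B$ whenever $B\ge\OPT$. Then $(n/\eps)^{O(1)}$ calls to it give a $(1+\eps)\lambda$-approximation.
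\end{observation}

\begin{proof}
$\OPT$ is a sum of at most $n$ distances. If it is positive and $\Delta$ is the largest of them, then $\Delta\le\OPT\le n\Delta$. So it suffices to try $B=(1+\eps)^j\Delta$ for all positive distances $\Delta$ and all $0\le j\le\lceil\log_{1+\eps}n\rceil$. For the case $\OPT=0$, we also try a $B$ such that $3B$ is below every positive distance. We return the best solution found.
\end{proof}

\section{Assignment Problem for FMLkC}\label{sec:assign}

In the \emph{fair assignment problem}, the centers $c_1,\dots,c_k$ are given and only the partition is sought.

\begin{theorem}\label{thm:assign}
The fair assignment problem has a deterministic $(1+\eps)$-approximation with running time $2^{\tO(k\ell/\eps)}n^{O(1)}$. The triangle inequality is not needed.
\end{theorem}

We use the mixed-integer linear program (MILP) and the flow rounding of~\cite[Section~3]{BFGPS}, with two changes. Only the threshold for short distances is scaled by $1/\ell$, and not the width of the distance classes. Also, the numbers of long connections are integer variables and are not guessed.

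\begin{proposition}[\cite{Lenstra,Kannan,FT}]\label{prop:milp}
A MILP of encoding length $L$ with $r$ integer variables is solvable in time $r^{O(r)}L^{O(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:assign}]
Fix a budget $B>0$, and forbid all pairs $(p,i)$ with $d(p,c_i)>B$. Let $d_t=(1+\eps)^t\eps^2B/\ell$ for $t\in\mathbb{Z}$, and let $d_{-\infty}=0$. The \emph{class} of an allowed pair $(p,i)$ is the least $t$ with $d(p,c_i)\le d_t$. Let $S_{git}$ be the set of $p\in P_g$ for which $(p,i)$ has class $t$; empty sets $S_{git}$ are ignored. The MILP has a variable $x_{pi}\ge0$ for each allowed pair, and the constraints
\begin{gather*}
\sum_i x_{pi}=1,\qquad z_{git}=\sum_{p\in S_{git}}x_{pi},\qquad y_{gi}=\sum_t z_{git},\\
\beta_g\sum_{g'}y_{g'i}\le y_{gi}\le\alpha_g\sum_{g'}y_{g'i},\qquad \sum_{g,t}d_tz_{git}\le(1+\eps)B
\end{gather*}
for all values of the free indices. All $y_{gi}$, and the $z_{git}$ with $t\ge0$, must be integers. Every class satisfies $t\le1+\log_{1+\eps}(\ell/\eps^2)$, so there are $\tO(k\ell/\eps)$ integer variables. If $B\ge\OPT$, the MILP is feasible, and we solve it by Proposition~\ref{prop:milp}.

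For each group $g$ we build a network. It has unit arcs from the source to each $p\in P_g$, and from $p$ to a node $(i,t)$ whenever $p\in S_{git}$. It has an arc of capacity $\lceil z_{git}\rceil$ from $(i,t)$ to a node $i$, and an arc of capacity $y_{gi}$ from $i$ to the sink. The vector $x$ gives a flow of value $|P_g|=\sum_iy_{gi}$, so we can compute an integral flow of this value. It assigns exactly $y_{gi}$ points of $P_g$ to $c_i$. Hence the clusters are fair, and the load of $c_i$ is at most
\[
\sum_{g,t}d_t\lceil z_{git}\rceil\le(1+\eps)B+\ell\sum_{t<0}d_t=(1+2\eps)B .
\]
Apply Observation~\ref{obs:budget} and rescale $\eps$.
\end{proof}

\section{Center Selection for FMLkC}\label{sec:select}

In this section we construct a short list of tuples of centers, one of which is good. The function $u$ in the statement is needed only for capacities. For FMLkC it can be taken constant.

\begin{theorem}\label{thm:list}
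Given a metric instance, $\eps$, a number $B>0$ and a function $u\colon F\to\mathbb{Q}$, one can compute in deterministic time $2^{\tO(k^4\ell/\eps^2)}n^{O(1)}$ a list of $k$-tuples of distinct centers with the following property. Let $O_1,\dots,O_k$ be any partition of $P$, and let $c_1,\dots,c_k\in F$ be distinct centers whose loads $L_i=\cost_{c_i}(O_i)$ satisfy $\sum_iL_i\le kB$. Then there are a tuple $(f_1,\dots,f_k)$ in the list and a partition $O'_1,\dots,O'_k$ of $P$ such that, for all $i\in[k]$,
\begin{enumerate}
\item[(a)] $|O'_i\cap P_g|=|O_i\cap P_g|$ for all $g\in[\ell]$;
\item[(b)] $u(f_i)\ge u(c_i)$;
\item[(c)] $\cost_{f_i}(O'_i)\le\lambda_kL_i+\eps(L_i+B)$.
\end{enumerate}
\end{theorem}

We first prove three lemmas in which no metric appears. Put $\rho=1-(1-1/k)^k$, so that $\lambda_k=1+2(1-\rho)$.

\subsection{Recovering the Saving of Every Cluster}

Suppose that each cluster $j$ requests a certain point independently with probability $s_j$. The rule of Feige and Vondr\'ak~\cite{FV} decides which requester gets it. We need the rule in the following algebraic form. For a probability vector $x\in[0,1]^k$ and any $s\in[0,1]^k$, let
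\[
\psi_i^x(s)=x_i\prod_{j\ne i}(1-s_j)+\sum_{m\ne i}x_m\int_0^1\prod_{j\ne i,m}(1-\tau s_j)\,d\tau .
\]
This is the probability that a request of $i$ is granted when the rule is tuned to $x$.

\begin{lemma}\label{lem:crs}
The function $\psi_i^x$ takes values in $[0,1]$, does not depend on $s_i$, and is affine in each $s_j$. Moreover, $\sum_is_i\psi_i^x(s)\le1$ for all $s\in[0,1]^k$, and $\psi_i^x(x)\ge\rho$ for all $i$.
\end{lemma}

\begin{proof}
The first sentence is immediate. Integrating the derivative of $\prod_{j\ne m}(1-\tau s_j)$ over $\tau\in[0,1]$ shows that, for every $m$,
\begin{equation}\label{eq:identity}
s_m\prod_{j\ne m}(1-s_j)+\sum_{i\ne m}s_i\int_0^1\prod_{j\ne i,m}(1-\tau s_j)\,d\tau=1-\prod_j(1-s_j).
\end{equation}
Multiplying by $x_m$ and summing over $m$ gives $\sum_is_i\psi_i^x(s)=1-\prod_j(1-s_j)\le1$. For $s=x$, the left side of~\eqref{eq:identity} is $\psi_m^x(x)$, and the right side is at least $\rho$ by the AM--GM inequality.
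\end{proof}

The next lemma is the core of the algorithm. One should think of $\sigma(p,f)$ as what is saved by serving $p$ directly from $f$, and of $K_i$ as the quotas of cluster $i$.

\begin{lemma}\label{lem:select}
Suppose we are given a finite set $X$ with weights $\mu_p>0$, sets $F_1,\dots,F_k\subseteq F$, numbers $\sigma(p,f)\in[0,\mu_p]$, a function $u\colon F\to\mathbb{Q}$, and $0<\delta\le1$. Suppose we are also given polytopes $K_1,\dots,K_k\subseteq[0,1]^X$ by explicit inequalities, such that $0\le z\le s\in K_i$ implies $z\in K_i$. In time $(2k)^{O(k^2/\delta^2)}$ times a polynomial in the input size, one can compute a list of tuples in $F_1\times\dots\times F_k$ with the following property.

For every partition $X_1,\dots,X_k$ of $X$ with $\one_{X_i}\in K_i$ and every choice of $c_i\in F_i$, there are a tuple $(f_1,\dots,f_k)$ in the list and vectors $z_i\in K_i$ such that $\sum_iz_i(p)\le1$ for all $p\in X$ and, for all $i\in[k]$,
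\[
u(f_i)\ge u(c_i),\qquad
\sum_{p\in X}z_i(p)\,\sigma(p,f_i)\ge\rho\sum_{p\in X_i}\sigma(p,c_i)-\delta\sum_{p\in X}\mu_p .
\]
\end{lemma}

\begin{proof}
We may assume that no $F_i$ is empty. If $X$ is empty, take a maximizer of $u$ in each $F_i$. Otherwise, scale $\mu$ and $\sigma$ so that $\sum_p\mu_p=1$. Let $\bar\sigma_f(p)=\sigma(p,f)/\mu_p\in[0,1]$ and $\eta=1/\lceil(2k+1)/\delta\rceil$. Products of vectors in $\mathbb{R}^X$ are taken entrywise, and $\langle a,a'\rangle=\sum_p\mu_pa(p)a'(p)$.

We work with vectors $v=(s_1,b_1,\dots,s_k,b_k)$ made of $2k$ \emph{blocks} in $\mathbb{R}^X$, and call $(s_j,b_j)$ the $j$th \emph{pair}. The inner product of two such vectors is the sum over the blocks, and $\|\cdot\|$ is the associated norm. A \emph{hypothesis} is a vector $h=(x_1,y_1,\dots,x_k,y_k)$ with entries in $[0,1]$ such that $x(p)=(x_1(p),\dots,x_k(p))$ is a probability vector for each $p$. The hypotheses form a closed convex set $\mathcal{H}$. The unknown solution $(X_i,c_i)_i$ defines $h^*\in\mathcal{H}$ by
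\[
x_i^*=\one_{X_i},\qquad y_i^*=\one_{X_i}\bar\sigma_{c_i}.
\]
A \emph{test} is a vector $t$ that vanishes outside one block and whose entries are multiples of $\eta$ in $[-1,1]$. Thus $\|t\|\le1$. Given a hypothesis $h$, we say that $v$ \emph{passes} $t$ if $\langle t,v-h\rangle\ge-\eta$.

\smallskip\noindent\emph{Rounding a hypothesis.}
Fix $h\in\mathcal{H}$. We describe a procedure that records at most $k^2+k$ tests and may output a tuple. For $v$ with entries in $[0,1]$, let
\[
\Psi_i(v)=\sum_p\mu_p\,b_i(p)\,\psi_i^{x(p)}\bigl(s_1(p),\dots,s_k(p)\bigr).
\]
Here $x(p)$ is taken from $h$ and stays fixed. By Lemma~\ref{lem:crs}, $\Psi_i$ is an affine function of the $j$th pair when the other pairs are fixed. Consider its gradient with respect to our inner product. For $j=i$, it is supported on the block $b_i$, and its entries are values of $\psi_i^{x(p)}$. For $j\ne i$, it is supported on the block $s_j$, and its entry at $p$ is $b_i(p)$ times a difference of two values of $\psi_i^{x(p)}$. In both cases the entries lie in $[-1,1]$.

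The procedure first records, for each $i$, the test $t_{i0}$ that equals $-1$ on the block $b_i$. It then sets $v^0=h$ and performs rounds $j=1,\dots,k$. At the start of round $j$, the $j$th pair of $v^{j-1}$ is still that of $h$.
\begin{enumerate}
\item For each $i\in[k]$, take the gradient of $\Psi_i$ with respect to the $j$th pair at $v^{j-1}$. Round its entries toward zero to multiples of $\eta$, and record the resulting test $t_{ij}$.
\item Call $(f,s)\in F_j\times K_j$ \emph{acceptable} if replacing the $j$th pair of $v^{j-1}$ by $(s,s\bar\sigma_f)$ gives a vector that passes $t_{1j},\dots,t_{kj}$. For each fixed $f$, finding such an $s$ is a linear program.
\item If nothing is acceptable, stop. Otherwise, choose an acceptable $(f_j,s_j)$ with $u(f_j)$ as large as possible, and let $v^j$ be the vector after this replacement.
\end{enumerate}
If all rounds are completed, the procedure outputs $(f_1,\dots,f_k)$.

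\smallskip\noindent\emph{The rounding succeeds if $h^*$ passes all recorded tests.}
The tests of round $j$ involve only the $j$th pair, and the $j$th pair of $h^*$ is $(\one_{X_j},\one_{X_j}\bar\sigma_{c_j})$. So $(c_j,\one_{X_j})$ is acceptable in round $j$. Hence all rounds are completed, and $u(f_j)\ge u(c_j)$. Rounding a gradient changes its inner product with $v^j-v^{j-1}$ by at most $\eta$. Therefore, for all $i,j\in[k]$,
\[
\Psi_i(v^j)-\Psi_i(v^{j-1})\ge\langle t_{ij},v^j-v^{j-1}\rangle-\eta=\langle t_{ij},v^j-h\rangle-\eta\ge-2\eta .
\]
Lemma~\ref{lem:crs} gives $\Psi_i(h)\ge\rho\langle\one_X,y_i\rangle$. Since $h^*$ passes $t_{i0}$, we have $\langle\one_X,y_i\rangle\ge\langle\one_X,y_i^*\rangle-\eta$. Together these give
\[
\Psi_i(v^k)\ge\rho\langle\one_X,y_i^*\rangle-(2k+1)\eta\ge\rho\sum_{p\in X_i}\sigma(p,c_i)-\delta .
\]
Put $z_i(p)=s_i(p)\,\psi_i^{x(p)}(s_1(p),\dots,s_k(p))$, with the $s_j$ chosen by the procedure. Then $0\le z_i\le s_i$, so $z_i\in K_i$. Also $\sum_iz_i(p)\le1$ by Lemma~\ref{lem:crs}. Finally, $\sum_pz_i(p)\sigma(p,f_i)=\Psi_i(v^k)$. So the output tuple has the required property.

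\smallskip\noindent\emph{Finding such a hypothesis.}
We explore a tree of hypotheses to depth $2/\eta^2$. The root has $x_i(p)=1/k$ and $y_i(p)=0$. At a node $h$ we run the procedure and add its output, if any, to the list. For each recorded test $t$, the node has the child $\Pi(h-\eta t)$, where $\Pi$ is the nearest-point projection onto $\mathcal{H}$. The tree does not depend on $h^*$.

If $h^*$ fails a test $t$ recorded at $h$, then
\[
\|\Pi(h-\eta t)-h^*\|^2\le\|h-\eta t-h^*\|^2\le\|h-h^*\|^2+2\eta\langle t,h^*-h\rangle+\eta^2<\|h-h^*\|^2-\eta^2 .
\]
At the root, $\|h-h^*\|^2\le2$. So by following failed tests from the root, we reach within $2/\eta^2$ steps a node at which $h^*$ passes all recorded tests.

\smallskip\noindent\emph{Running time.}
The tree has $(k^2+k)^{O(1/\eta^2)}$ nodes. The map $\Pi$ acts on each $p$ separately. It clips $y_i(p)$ to $[0,1]$. It replaces $x_i(p)$ by $\max\{x_i(p)-\theta,0\}$, where $\theta=(\sum_{i\in I}x_i(p)-1)/|I|$ for a suitable set $I$ of largest coordinates. Hence the entries of a hypothesis at depth $r$ have the common denominator $\eta^{-2}(k!)^{r+1}$. The linear programs depend only on the input, on $h$, and on tests, whose entries are multiples of $\eta$. So each node takes time polynomial in $k/\delta$ and the input size.
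\end{proof}

The vectors $z_i$ are fractional. A standard count of the fractional entries of a vertex lets us make them integral. This step is used only in the analysis.

\begin{lemma}\label{lem:round}
Let $X$ be partitioned into \emph{cells}, and for each cell $Q$ let $n_{Q1},\dots,n_{Qk}$ be nonnegative integers with sum $|Q|$. Let $b_i\in[0,b_{\max}]^X$ and $z_i\in[0,1]^X$ for $i\in[k]$. Suppose that $\sum_iz_i(p)\le1$ for all $p$, and $\sum_{p\in Q}z_i(p)\le n_{Qi}$ for all $Q,i$. Then there is a partition $X'_1,\dots,X'_k$ of $X$ such that, for all $Q$ and $i$,
\[
|X'_i\cap Q|=n_{Qi},\qquad\sum_{p\in X'_i}b_i(p)\ge\sum_{p\in X}z_i(p)b_i(p)-2k\,b_{\max}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be the polytope of nonnegative $z$ for which both families of inequalities hold with equality. It is a product of transportation polytopes, so its vertices are integral. In each cell, the points and the quotas have the same total slack. Hence we can increase $z$ until it lies in $\mathcal{T}$. Consider the points of $\mathcal{T}$ at which the $k$ sums $\sum_pz_i(p)b_i(p)$ have the same values as at this $z$, and let $z'$ be a vertex of the polytope they form.

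Form a bipartite graph with an edge between $p\in Q$ and $(Q,i)$ whenever $0<z'_i(p)<1$, and discard isolated nodes. All degrees are at least $2$, because the marginals are integers. In a component with $a$ edges and $a'$ nodes, the edge weightings with sum zero at every node form a space of dimension $r=a-a'+1$. These dimensions add up to at most $k$. Otherwise some nonzero weighting would also preserve the $k$ sums, and $z'$ would not be a vertex.

In a component, $\sum_v(\deg v-2)=2r-2$, so every degree is at most $2r$. A component involves only one cell, so for each $i$ it contains at most one node $(Q,i)$. Hence each $z'_i$ has at most $2k$ fractional entries. Take a vertex of the smallest face of $\mathcal{T}$ that contains $z'$. It vanishes wherever $z'$ does, and so it equals $1$ wherever $z'$ does. This vertex is the required partition.
\end{proof}

\subsection{Constructing the List}

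\begin{proof}[Proof of Theorem~\ref{thm:list}]
Fix $(O_i,c_i)_i$ as in the statement, and write $E_i=L_i+B$. We prove (c) with error $30\eps E_i$, which suffices after rescaling $\eps$. To \emph{guess} an object means to try all its possible values and take the union of the resulting lists. We analyze the correct guesses.

\smallskip\noindent\emph{Step 1: anchors.}
Run the polynomial-time $6$-approximation for unconstrained $k$-median of Jain and Vazirani~\cite{JV}. It gives a set $A$ of at most $k$ centers with $\sum_pd(p,A)\le6kB$. (If this inequality fails, no $(O_i,c_i)_i$ as in the statement exists, and we return the empty list.) While adding some element of $P\cup F$ to $A$ lowers $\sum_pd(p,A)$ by more than $\eps B/k$, add it. At the end, $|A|\le7k^2/\eps$.

Let the \emph{anchor} $a_p$ be an element of $A$ nearest to $p$, and let $w_p=d(p,a_p)$. The stopping condition, applied to $p$ and to $c_i$, gives
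\begin{equation}\label{eq:anchors}
w_p\le\eps B/k,\qquad\sum_{p\in O_i}w_p\le L_i+\eps B/k,\qquad\text{and hence}\qquad\sum_{p\in P}w_p\le2kB .
\end{equation}
Define the \emph{saving} $\sigma(p,f)=w_p+d(a_p,f)-d(p,f)$. By the triangle inequality,
\begin{equation}\label{eq:saving}
0\le\sigma(p,f)\le2\min\{w_p,d(a_p,f)\}.
\end{equation}
So the total saving of cluster $i$ satisfies
\begin{equation}\label{eq:G}
G_i:=\sum_{p\in O_i}\sigma(p,c_i)\le2L_i+2\eps B\le2E_i .
\end{equation}

\smallskip\noindent\emph{Step 2: candidate centers.}
By~\cite{NSS}, one can construct in time $2^{O(k)}n^{O(1)}$ a family of maps $F\to[k]$ such that every $k$-subset of $F$ is mapped bijectively by one of them. Composing these with all permutations of $[k]$, we guess a map $\chi$ with $\chi(c_i)=i$ for all $i$.

Let $\Gamma$ consist of $\infty$ and the numbers $(1+\eps)^t\eps B/n$ for $t=0,1,\dots$, up to the first one that is at least $2kB$. For each $a\in A$ and $i\in[k]$, guess the least $D_{a,i}\in\Gamma$ with $d(a,c_i)\le D_{a,i}$. Put
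\[
F_i=\{f\in F:\ \chi(f)=i\text{ and }d(a,f)\le D_{a,i}\text{ for all }a\in A\}.
\]
These sets are disjoint, and $c_i\in F_i$. For $p\in O_i$ we have $d(a_p,c_i)\le w_p+L_i\le2kB$, so $D_{a_p,i}\le(1+\eps)d(a_p,c_i)+\eps B/n$. Since $\sum_{p\in O_i}(w_p+d(a_p,c_i))=L_i+G_i\le3L_i+2B$, the fallback cost of cluster $i$ satisfies
\begin{equation}\label{eq:U}
U_i:=\sum_{p\in O_i}(w_p+D_{a_p,i})\le L_i+G_i+3\eps E_i\le6E_i .
\end{equation}

\smallskip\noindent\emph{Step 3: cells and quotas.}
Let $X$ be the set of points $p$ with $\eps D_{a_p,j}\le w_p\le D_{a_p,j}/\eps$ for some $j\in[k]$. Such points have $w_p>0$. If $p\in O_i\setminus X$, then one of $w_p$ and $D_{a_p,i}$ is less than $\eps$ times the other, and~\eqref{eq:saving} gives $\sigma(p,c_i)\le2\eps(w_p+D_{a_p,i})$. With $X_i=O_i\cap X$, we get
\begin{equation}\label{eq:active}
\sum_{p\in X_i}\sigma(p,c_i)\ge G_i-2\eps U_i\ge G_i-12\eps E_i .
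\end{equation}
Put two points of $X$ in the same cell if they have the same group, the same anchor, and the same value of $\lfloor\log_{1+\eps}w_p\rfloor$. By the definition of $X$, the number of cells is at most
\[
\ell\,|A|\,k\,\bigl(2\log_{1+\eps}(1/\eps)+2\bigr)=\tO(k^3\ell/\eps^2).
\]
Let $n_{Qi}=|O_i\cap Q|$. For each cell $Q$ and each $i$, guess a number $q_{Qi}$, either zero or a power of $1+\eps$, with $n_{Qi}\le q_{Qi}\le(1+\eps)n_{Qi}$. Let
\[
K_i=\Bigl\{s\in[0,1]^X:\ \sum_{p\in Q}s(p)\le q_{Qi}\text{ for all cells }Q\Bigr\}.
\]
Then $\one_{X_i}\in K_i$.

\smallskip\noindent\emph{Step 4: selection.}
Apply Lemma~\ref{lem:select} with $\mu_p=2w_p$ and $\delta=\eps/(4k)$, and output its list. The centers in each tuple are distinct, because the sets $F_i$ are disjoint.

\smallskip\noindent\emph{Correctness.}
By~\eqref{eq:anchors}, $\delta\sum_p\mu_p\le\eps B$. So Lemma~\ref{lem:select} and~\eqref{eq:active} give a tuple $(f_1,\dots,f_k)$ satisfying (b), together with vectors $z_i$ such that
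\[
\sum_{p\in X}z_i(p)\sigma(p,f_i)\ge\rho G_i-13\eps E_i .
\]
The vectors $z_i/(1+\eps)$ respect the exact quotas $n_{Qi}$. As $G_i\le2E_i$, their saving is at least $\rho G_i-15\eps E_i$. Apply Lemma~\ref{lem:round} to them, with $b_i(p)=\sigma(p,f_i)$ and $b_{\max}=2\eps B/k$. We get a partition $X'_1,\dots,X'_k$ of $X$ with $|X'_i\cap Q|=n_{Qi}$ and
\[
\sum_{p\in X'_i}\sigma(p,f_i)\ge\rho G_i-19\eps E_i .
\]

Let $O'_i=X'_i\cup(O_i\setminus X)$. These sets partition $P$. Each $O'_i$ arises from $O_i$ by replacing points with equally many points of the same cell. This proves (a), and it also shows that $\sum_{p\in O'_i}(w_p+D_{a_p,i})\le(1+\eps)U_i$. Since $f_i\in F_i$, we have $d(p,f_i)\le w_p+D_{a_p,i}-\sigma(p,f_i)$ for every $p$. Savings are nonnegative, so
\begin{align*}
\cost_{f_i}(O'_i)&\le(1+\eps)U_i-\rho G_i+19\eps E_i\\
&\le L_i+(1-\rho)G_i+28\eps E_i&&\text{by~\eqref{eq:U}}\\
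&\le\lambda_kL_i+30\eps E_i&&\text{by~\eqref{eq:G}.}
\end{align*}

\smallskip\noindent\emph{Running time.}
Besides $\chi$, we guess $r=\tO(k^4\ell/\eps^2)$ numbers $D_{a,i}$ and $q_{Qi}$. Each has $O(\ln(2n/\eps)/\eps)$ possible values. Since $(\ln x)^r\le r!\,x$ for $x\ge1$, there are at most $(O(r)/\eps)^r\cdot2n/\eps$ combinations. For each of them, Lemma~\ref{lem:select} takes time $(2k)^{O(k^4/\eps^2)}n^{O(1)}$.
\end{proof}

\section{Approximation Algorithms for FMLkC}\label{sec:algo}

We now run the assignment algorithm on every tuple of a candidate list. In the metric case, the list is that of Theorem~\ref{thm:list}. In the Euclidean case, it is the following one, which builds on~\cite{BJK}.

\begin{proposition}[{\cite[Section~4]{BFGPS}}]\label{prop:euclid}
Given $P\subseteq\mathbb{R}^d$, $k$ and $0<\eps<1$, a randomized algorithm computes in time $2^{\tO(k/\eps^{O(1)})}nd$ a list of $2^{\tO(k/\eps^{O(1)})}$ sets of $k$ centers with the following property. For each partition $O_1,\dots,O_k$ of $P$, with probability at least $1/2$, some set in the list can be ordered as $f_1,\dots,f_k$ so that
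\[
\max_i\cost_{f_i}(O_i)\le(1+\eps)\max_i\min_{c\in\mathbb{R}^d}\cost_c(O_i).
\]
\end{proposition}

\begin{theorem}\label{thm:main}
FMLkC admits the following algorithms.
\begin{enumerate}
\item[(i)] In general metrics, a deterministic $(\lambda_k+\eps)$-approximation in time $2^{\tO(k^4\ell/\eps^2)}n^{O(1)}$.
\item[(ii)] In general metrics, a deterministic $(1+2/e)$-approximation in time $2^{\tO(k^6\ell)}n^{O(1)}$.
\item[(iii)] In $\mathbb{R}^d$, a randomized $(1+\eps)$-approximation in time $2^{\tO(k\ell/\eps+k/\eps^{O(1)})}n^{O(1)}d$, with success probability at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\eps_0=\eps/20$ and fix a budget $B>0$. Compute the list of Theorem~\ref{thm:list}, run the algorithm of Theorem~\ref{thm:assign} on each tuple, both with error $\eps_0$, and keep the best solution. Suppose that $B\ge\OPT$. The loads of an optimal solution are then at most $B$, so Theorem~\ref{thm:list} applies to it. The sets $O'_i$ are fair by (a), and their loads are at most $(\lambda_k+2\eps_0)B$ by (c). Hence we find a solution of cost at most $(1+\eps_0)(\lambda_k+2\eps_0)B$. Observation~\ref{obs:budget} gives the ratio $(1+\eps_0)^2(\lambda_k+2\eps_0)\le\lambda_k+\eps$.

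For (ii), note that $(1-1/k)^k\le e^{-1-1/(2k)}\le e^{-1}(1-1/(4k))$. Thus $\lambda_k+1/(6k)\le1+2/e$, and we apply (i) with $\eps=1/(6k)$.

For (iii), use Proposition~\ref{prop:euclid} for each possible number $k'\le k$ of nonempty clusters. For each set in the lists, round the point--center distances up to rationals, within a factor $1+\eps_0$, and apply Theorem~\ref{thm:assign}. The ratio is $(1+\eps_0)^3\le1+\eps$.
\end{proof}

Theorem~\ref{thm:list} bounds each load separately, so it also bounds their sum.

\begin{corollary}\label{cor:median}
Parts (i) and (ii) of Theorem~\ref{thm:main} hold for fair $k$-median. With $\ell=1$ in the running times, they hold for capacitated $k$-median.
\end{corollary}

\begin{proof}
Given a budget $Z\ge\OPT$, apply Theorem~\ref{thm:list} with $B=Z/k$. In the capacitated case, use a single group and let $u$ be the capacity function. Summing (c) over $i$ shows that $(O'_i,f_i)_i$ costs at most $(\lambda_k+2\eps)Z$. In the fair case it is feasible by (a). In the capacitated case it is feasible because $|O'_i|=|O_i|\le u(c_i)\le u(f_i)$.

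For given centers, an optimal capacitated assignment is a minimum-cost flow. An optimal fair $k$-median assignment can be found in time $(k\ell)^{O(k\ell)}n^{O(1)}$~\cite[Theorem~8.2]{BFS}. Apply Observation~\ref{obs:budget} and rescale $\eps$.
\end{proof}

Both problems contain $k$-median, so under Gap-ETH the constant $1+2/e$ is optimal for them in FPT time~\cite{CGKLL,Manurangsi}.

\section{Lower Bounds for FMLkC}\label{sec:lower}

\subsection{The Approximation Ratio}

The (randomized) Gap Exponential Time Hypothesis, Gap-ETH, concerns 3-CNF formulas with $m$ variables. It states that, for some $\zeta>0$, no $2^{o(m)}$-time algorithm distinguishes satisfiable formulas from those that are not even $(1-\zeta)$-satisfiable. In Max $k$-Coverage, one chooses $k$ sets from a given family so as to cover as many elements as possible.

\begin{proposition}[Manurangsi~\cite{Manurangsi}]\label{prop:cover}
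Assume Gap-ETH. For every constant $\zeta>0$ and every function $f$, no algorithm approximates Max $k$-Coverage within $1-1/e+\zeta$ in time $f(k)\cdot m^{o(k)}$, where $m$ is the input size. This holds even under the promise that some $k$ sets cover the universe.
\end{proposition}

The usual reduction to $k$-median~\cite{GK} works for MLkC only if the cover splits the universe into nearly equal parts. We observe that if it does not, the greedy algorithm already beats $1-1/e$.

\begin{theorem}\label{thm:ratio}
Assume Gap-ETH. For every constant $\gamma>0$ and every function $f$, MLkC has no $(1+2/e-\gamma)$-approximation with running time $f(k)\cdot n^{o(k)}$.
\end{theorem}

\begin{proof}
Suppose that it has one. Fix $\delta\le\gamma/12$ with $1/\delta$ a positive integer, and take an instance of Max $k$-Coverage that satisfies the promise. We may assume that $k\ge3/\delta$ and that there are at least $k$ sets, since otherwise the instance is solvable in polynomial time. Replace each element by $k/\delta$ copies. If $N$ is the new size of the universe, then $N/k$ and $\delta N/k$ are integers. Split the universe into $k$ parts, each contained in its own set of the promised cover. The \emph{excess} is the total amount by which the parts larger than $N/k$ exceed $N/k$.

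Suppose first that the excess is at most $\delta N$. Let $P$ be the universe and $F$ the family of sets. Put $d(p,S)=1$ if $p\in S$ and $d(p,S)=3$ otherwise, and give all other pairs of distinct objects distance $2$. This is a metric. Trim each part to at most $N/k$ elements, and spread the removed elements evenly over the $k$ centers. This shows that $\OPT\le(1+3\delta)N/k$. If the sets chosen by the assumed algorithm leave $\theta N$ elements uncovered, their loads add up to at least $(1+2\theta)N$. Hence
\[
1+2\theta\le(1+2/e-\gamma)(1+3\delta)\le1+2/e-\gamma/2,
\]
that is, $\theta\le1/e-\gamma/4$.

Suppose now that the excess is larger than $\delta N$. Then some $j\le k$ sets cover at least $(j/k+\delta)N$ elements. Choose an integer $r$ with $x=r/k\in[\delta/3,2\delta/3]$. By the standard analysis, the first $r$ steps of the greedy algorithm cover a fraction at least
\[
\bigl(1-(1-1/j)^r\bigr)\Bigl(\frac jk+\delta\Bigr)\ge\frac{r}{j+r}\Bigl(\frac jk+\delta\Bigr)=x\,\frac{j/k+\delta}{j/k+x}\ge\frac{x(1+\delta)}{1+x}
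\]
of the universe. Each of the other $k-r$ steps covers at least a $1/k$ fraction of what remains. The fraction left uncovered is therefore at most
\[
\frac{1-x\delta}{1+x}\,e^{x-1}\le\frac{(1-x\delta)(1+x^2)}{e}\le\frac{1-x(\delta-x)}{e}\le\frac{1-2\delta^2/9}{e}.
\]
Running both algorithms and keeping the better cover contradicts Proposition~\ref{prop:cover}.
\end{proof}

\subsection{The Number of Groups}

With many groups, the rounding implicit in $|O\cap P_g|\le\alpha_g|O|$ can express logical conditions on the cluster sizes.

\begin{theorem}\label{thm:ell}
Let $0<\gamma\le1$ be a constant. Unless $\mathsf{FPT}=\mathsf{W[1]}$, FMLkC has no $(2-\gamma)$-approximation with running time $f(k)\cdot n^{O(1)}$ for computable $f$. This holds even if all distances between distinct elements of $P\cup F$ equal $1$.
\end{theorem}

\begin{proof}
We reduce from the $\mathsf{W[1]}$-hard problem of deciding whether a graph with vertex set $\{0,\dots,\nu\}$ has a clique of size $\kappa$. Let $k=2\kappa$.

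\smallskip\noindent\emph{Clauses.}
Consider nonnegative integers $a_1,\dots,a_k$ with sum at most $\kappa\nu$. For $i\in[\kappa]$ and $0\le v<\nu$, impose the clause
\[
(a_i\ge v+1)\vee(a_{\kappa+i}\ge\nu-v).
\]
These clauses imply $a_i+a_{\kappa+i}\ge\nu$. Given the bound on the sum, they hold exactly when $a_i+a_{\kappa+i}=\nu$ for all $i\in[\kappa]$. For $i<j$ in $[\kappa]$ and vertices $v,v'$ that are equal or non-adjacent, impose also
\[
(a_i\ge v+1)\vee(a_{\kappa+i}\ge\nu-v+1)\vee(a_j\ge v'+1)\vee(a_{\kappa+j}\ge\nu-v'+1),
\]
which then says that $(a_i,a_j)\ne(v,v')$. So the clauses can be satisfied if and only if the graph has a $\kappa$-clique, and every solution has sum exactly $\kappa\nu$.

Let $\Lambda=(k!)^3$ and $T=\kappa\nu\Lambda$. Each clause has the form $\bigvee_{i\in I}(a_i\ge\tau_i)$ with $|I|\le4$. Choose for it an integer polynomial $\xi(z)=\sum_{j=0}^8\xi_jz^j$ with
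\[
\xi(i)=\Lambda\tau_i\ \text{ for }i\in I,\qquad\xi(i)\le0\ \text{ for }i\in[k]\setminus I.
\]
To get one, take the Lagrange interpolant on $I$, whose denominators are cleared by $\Lambda$. Then subtract $\prod_{i\in I}(z-i)^2$ times the largest absolute value of the interpolant on $[k]$. For nonnegative integers $t_i$ and $a_i=\lfloor t_i/\Lambda\rfloor$, the clause holds if and only if
\begin{equation}\label{eq:clause}
\bigl|\{i\in[k]:t_i<\xi(i)\}\bigr|\le|I|-1 .
\end{equation}

\smallskip\noindent\emph{From clauses to fairness bounds.}
Let $H$ be the maximum of $T$, $k^8$, the number of clauses, and all the numbers $|\xi_j|+1$. Put
\[
M=\lceil100H^2/\gamma\rceil,\qquad N_i=\sum_{j=0}^8i^jM^{9-j}\quad(i\in[k]).
\]
These numbers are at most a computable function of $k$ times $(\nu+1)^{O(1)}$. They satisfy $M^9\le N_1<\dots<N_k$ and $N_k+T\le(1+3k/M)M^9\le(1+\gamma/2)M^9$.

For a clause with polynomial $\xi$, let $\xi'_j$ be the coefficients of $\xi-\frac12$, and define
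\[
\alpha=\frac1M\Bigl(1-\sum_{j=0}^8\xi'_jM^{j-9}\Bigr)\in\Bigl[\frac1{2M},\frac2M\Bigr].
\]
For an integer $0\le t\le T$ we have
\[
M\alpha(N_i+t)=N_i+t-\sum_{j,j'}\xi'_j\,i^{j'}M^{j-j'}-t\sum_j\xi'_jM^{j-9}.
\]
Here $N_i$ and the terms with $j>j'$ are multiples of $M$ that do not depend on $t$. The terms with $j=j'$ add up to $\xi(i)-\frac12$. The terms with $j<j'$ and the last sum have total absolute value at most $45H^2/M<\frac12$. Also $|t-\xi(i)|\le10H^2<M-1$. Hence there is an integer $m_i$, independent of $t$, such that
\begin{equation}\label{eq:floor}
\lfloor\alpha(N_i+t)\rfloor=
\begin{cases}m_i&\text{if }t\ge\xi(i),\\ m_i-1&\text{if }t<\xi(i).\end{cases}
\end{equation}

\smallskip\noindent\emph{The instance.}
There are $\sum_iN_i+T$ points and $k$ further elements that form $F$. All distances are $1$, so the load of a cluster is its size. All $\beta_g$ are zero. The groups are as follows.
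\begin{itemize}
\item For each $i\in[k]$, a \emph{rank group} with $k-i+1$ points and upper bound $1/N_i$.
\item For each clause, a group with $\sum_im_i-|I|+1$ points and the upper bound $\alpha$ defined above.
\item A \emph{filler group} with all remaining points and upper bound $1$.
\end{itemize}
Since $m_i\le5M^8$, at most $k^2+5kHM^8\le M^9$ points are not fillers.

If the graph has a $\kappa$-clique, take a solution $a$ of the clauses and the cluster sizes $s_i=N_i+\Lambda a_i$. Every non-filler group satisfies $\sum_i\lfloor\alpha_gs_i\rfloor\ge|P_g|$. For rank groups this holds because the $N_i$ increase, and for clause groups it follows from~\eqref{eq:clause} and~\eqref{eq:floor}. So these groups can be distributed within their bounds. As $s_i\ge M^9$, no cluster overflows, and the fillers bring the sizes up to $s_i$. Thus $\OPT\le(1+\gamma/2)M^9$.

Conversely, take a solution with cluster sizes $s_1\le\dots\le s_k<2M^9$. A cluster contains at most one point of rank group $i$, and it contains none if its size is below $N_i$. So at least $k-i+1$ clusters have size at least $N_i$, which means $s_i\ge N_i$. The numbers $t_i=s_i-N_i$ are therefore nonnegative, and their sum is $T$. Fairness for a clause group and~\eqref{eq:floor} imply~\eqref{eq:clause}. Hence $a_i=\lfloor t_i/\Lambda\rfloor$ satisfies all clauses, and the graph has a $\kappa$-clique.

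Since $(2-\gamma)(1+\gamma/2)<2$, a $(2-\gamma)$-approximation decides whether the clique exists.
\end{proof}

\end{document}
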